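\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calo}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Band graphs and decompositions of Laurent polynomials]{Band graphs and decompositions of Laurent polynomials from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed loop in a marked surface has a Laurent polynomial, which is computed by the matchings of its band graph. If the loop runs $k$ times around another loop, then this Laurent polynomial is a polynomial of degree $k$ in a second one. We prove the converse for all loops that cross some arc coherently. As applications, we determine the algebraic dependencies between such a loop and an arbitrary loop, and we show that every positive word which is not a proper power is asymptotically uniformly distributed on $\SL_2(\mathbb{F}_q)$ in large characteristic.
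\end{abstract}

\maketitle

\section{Introduction}

In a cluster algebra from a surface, every arc has a snake graph and every closed loop $\gamma$ has a band graph. The matchings of the band graph give a positive Laurent polynomial $x_\gamma$, which up to sign is the trace of the holonomy along $\gamma$, see \cite{MSW2,MW}. In \cite{CS}, Canakci and Schiffler asked to what extent the geometry of curves is visible in their graphs, and they showed that crossings and smoothings are.

One may go a step further and retain only the Laurent polynomial. Some information is then lost, because different loops can have the same trace \cite{Ho}. This paper is about one feature that might survive, the number of times a loop runs around itself. If $\gamma$ is the $k$-th iterate of a loop $\delta$, then $x_\gamma=T_k(x_\delta)$, where $T_k$ is the Chebyshev polynomial. This is the identity behind the bracelets basis of \cite{MSW2}, and it leads to two questions.
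\begin{enumerate}
\item If $x_\gamma=P(f)$ for some rational function $f$ and some polynomial $P$ of degree $k\ge 2$, must $\gamma$ be a $k$-th iterate?
\item When are the Laurent polynomials of two loops algebraically dependent?
\end{enumerate}

The first question also arises in group theory. Bandman and Kunyavski\u{\i} \cite{BK} showed that the equidistribution of a word in two letters on $\SL_2(\mathbb{F}_q)$ is governed by whether its trace polynomial has such a decomposition, and they deduced equidistribution for generic words. The link between uniform distribution and irreducible fibres is developed for general groups in \cite{LST}. The second question is related to translation equivalence in free groups \cite{KLSS}.

We answer both questions for loops that are \emph{coherent} with some arc, see Definition \ref{def loop}. Every loop which crosses an arc, always in the same direction, is coherent, and so are many null-homologous loops. There is no restriction on self-crossings. For a coherent loop $\gamma$ we prove that
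\begin{enumerate}
\item $x_\gamma=P(f)$ with $\deg P=k\geq 2$ holds only if $\gamma$ is the $k$-th iterate of a loop $\delta$ and $f$ is an affine function of $x_\delta$, Theorem \ref{main};
\item if $\gamma$ is primitive, then $x_\gamma-t$ is irreducible for all but finitely many $t\in\CC$, Corollary \ref{irred};
\item if $\gamma$ is primitive, then the loops whose Laurent polynomial is algebraically dependent on $x_\gamma$ are exactly the iterates of the loops $\delta$ with $x_\delta=x_\gamma$, Theorem \ref{dependence}.
\end{enumerate}
The application to finite groups is Corollary \ref{uniform}.

These results are partial. We expect that the first question has a positive answer for all loops, but we do not prove this, and Remark \ref{limit} explains why our method cannot reach all of them.

The main idea comes from inverse spectral theory. By theorems of Borg \cite{Bo} and Hochstadt \cite{Hoc}, a periodic operator with enough closed spectral gaps has a shorter period. Section \ref{sect 3} is a version of their argument, and Proposition \ref{double} is a standard fact about periodic Jacobi matrices. Our contribution is the use of this argument for surface groups. A coherent arc gives a one-parameter family of holonomies to which it applies, a dihedral specialization forces $P$ to be a Chebyshev polynomial, and a generic choice of the family turns a root of the holonomy into a root of the loop.

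The paper is organized as follows. Band products are defined in section \ref{sect 2}, and their roots are constructed in section \ref{sect 3}. Section \ref{sect 4} recalls the Laurent polynomials of loops, and section \ref{sect 5} introduces coherence. The results (1)--(3) are proved in section \ref{sect 6}. The proof of Proposition \ref{double} is given in section \ref{sect 7}.

\section{Abstract band products}\label{sect 2}

\subsection{Chebyshev polynomials}
Define $T_k,U_k\in\mathbb{Z}[t]$ by
\[
T_k(z+z^{-1})=z^k+z^{-k},\qquad U_k(z+z^{-1})=\frac{z^{k+1}-z^{-k-1}}{z-z^{-1}}.
\]
Then $T_{kd}=T_k\circ T_d$, and
\begin{align}
T_k&=t\,U_{k-1}-2U_{k-2},\label{ch1}\\
1&=U_{k-1}^2-t\,U_{k-1}U_{k-2}+U_{k-2}^2,\label{ch2}\\
T_k^2-4&=(t^2-4)\,U_{k-1}^2.\label{ch3}
\end{align}
If $R$ is a $2\times2$ matrix with determinant $1$ and trace $t$, then
\begin{equation}\label{ch4}
R^k=U_{k-1}(t)\,R-U_{k-2}(t)\,I.
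\end{equation}

The following fact is classical \cite{En}.

\begin{lem}\label{unique}
Let $A,B,A',B'\in\CC[t]$ be nonconstant polynomials such that $A\circ B=A'\circ B'$ and $\deg A=\deg A'$. Then $B'=\ell\circ B$ and $A=A'\circ\ell$ for a polynomial $\ell$ of degree one.
\end{lem}

\begin{proof}
After affine changes, we may assume that all four polynomials are monic and that $B(0)=B'(0)=0$. Let $k=\deg A$ and $d=\deg B$. Then $B^k-B'^k$ has degree at most $(k-1)d$. If $B\neq B'$, this degree is $(k-1)d+\deg(B-B')$, which is larger. Hence $B=B'$ and $A=A'$.
\end{proof}

\subsection{Band products}
Let $E$ be an indeterminate, and let
\[
X(E)=\begin{pmatrix}1&E\\0&1\end{pmatrix}=I+EN,\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]

\begin{defn}
A \emph{band product} of length $m\ge1$ is a product
\[
M(E)=X(n_1E)\,A_1\,X(n_2E)\,A_2\cdots X(n_mE)\,A_m,
\]
where the $n_i$ are nonzero real numbers and each $A_i$ is a real matrix with determinant $\pm1$ and nonzero lower left entry. It is \emph{coherent} if
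\[
\det A_i=\sgn(n_in_{i+1})\quad\text{for all } i,
\]
with indices taken modulo $m$. It is \emph{positive} if all $n_i>0$ and all $\det A_i=1$.
\end{defn}

A coherent band product has determinant $1$. The entries of a band product are continuants, hence weighted matching counts of snake graphs as in \cite{CS2}, and taking the trace corresponds to closing up the snake graph. We shall only use the matrices.

\begin{lem}\label{degree}
The trace of a band product of length $m$ has degree $m$.
\end{lem}

\begin{proof}
The coefficient of $E^m$ is $\tr\prod_i n_iNA_i=\prod_i n_i(A_i)_{21}$.
\end{proof}

\begin{lem}\label{signs}
Let $M$ be a coherent band product, let $D_i=\operatorname{diag}(1,\sgn n_i)$, and let $A_i'=D_iA_iD_{i+1}$. Then
\[
X(n_1E)A_1\cdots X(n_dE)A_d=D_1\,X(|n_1|E)A'_1\cdots X(|n_d|E)A'_d\,D_{d+1}
\]
for all $d\le m$, and $D_1MD_1$ is a positive band product.
\end{lem}

\begin{proof}
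We have $X(n_iE)=D_iX(|n_i|E)D_i$ and $D_i^2=I$. Coherence gives $\det A'_i=1$.
\end{proof}

\section{Roots of band products}\label{sect 3}

The following proposition is the only place where we use the real numbers. We prove it in section \ref{sect 7}.

\begin{prop}\label{double}
Let $M$ be a coherent band product of length at least $2$, and let $\Delta=\tr M$. If $E_0\in\CC$ is a multiple root of $\Delta^2-4$, then its multiplicity is exactly $2$ and $M(E_0)=\pm I$.
\end{prop}

The main result of this section is the following.

\begin{thm}\label{root}
Let $M=X(n_1E)A_1\cdots X(n_mE)A_m$ be a coherent band product. Suppose that $\tr M=T_k(f)$ with $f\in\CC[E]$ and $k\ge2$. Then $d=m/k$ is an integer, and
\[
R=\frac{M+U_{k-2}(f)\,I}{U_{k-1}(f)}
\]
is an element of $\SL_2(\CC[E])$ with $\tr R=f$ and $R^k=M$. Moreover
\[
R=X(n_1E)A_1\cdots X(n_dE)A_d\,H
\]
for a constant upper triangular matrix $H$.
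\end{thm}

\begin{proof}
By Lemma \ref{degree} we have $m=k\deg f$, so $d$ is an integer and $m\geq2$. By Lemma \ref{signs} we may assume that $M$ is positive.

Let $E_0$ be a root of $U_{k-1}(f)$. By \eqref{ch3}, it is a multiple root of $\Delta^2-4$. Proposition \ref{double} shows that it is a simple root of $U_{k-1}(f)$ and that $M(E_0)$ is scalar. By \eqref{ch1}, we have $\Delta(E_0)=-2U_{k-2}(f(E_0))$, and so
\[
M(E_0)+U_{k-2}(f(E_0))\,I=0.
\]
Therefore the entries of $R$ are polynomials.

Equation \eqref{ch1} gives $\tr R=f$. Evaluating all Chebyshev polynomials at $f$, equations \eqref{ch1} and \eqref{ch2} give
\[
\det R=\frac{1+U_{k-2}T_k+U_{k-2}^2}{U_{k-1}^2}=1.
\]
Now $R^k=M$ follows from \eqref{ch4}.

For the last statement we use Nagao's theorem \cite{Na}, \cite[Chapter II, \S1.6]{Se}. It says that $\SL_2(\CC[E])$ is the amalgamated product of $\SL_2(\CC)$ and $B(\CC[E])$ over $B(\CC)$, where $B$ denotes the group of upper triangular matrices. Let $e$ be the edge of the associated tree whose stabilizer is $B(\CC)$, and write $X_i=X(n_iE)$. Since
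\[
X_i\in B(\CC[E])\setminus B(\CC)\quad\text{and}\quad A_i\in \SL_2(\CC)\setminus B(\CC),
\]
the edges
\[
e,\quad X_1e,\quad X_1A_1e,\quad X_1A_1X_2e,\quad\ldots,\quad Me
\]
and their translates under the powers of $M$ form a line. This line is the axis of $M$, and $M$ translates it by $2m$ edges.

The matrix $R$ commutes with $M$, so it preserves the axis. Since $R^k=M$, it translates the axis by $2d$ edges in the same direction. Thus $Re=X_1A_1\cdots X_dA_d\,e$, which gives the factorization.
\end{proof}

\section{Laurent polynomials of loops}\label{sect 4}

Let $S$ be a compact connected oriented surface with nonempty boundary. Let $\mathbb{M}\subset\partial S$ be a finite set of marked points which meets every boundary component. We consider the cluster algebra of $(S,\mathbb{M})$ with one frozen variable for each boundary segment, and we denote by $\calf$ its ambient field over $\CC$.

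A \emph{loop} is a non-contractible closed curve up to free homotopy. It may cross itself. It is \emph{primitive} if it is not the $k$-th iterate of a loop for any $k\ge2$. We write $x_\gamma\in\calf$ for the positive Laurent polynomial of the band graph of a loop $\gamma$, see \cite{MSW2}.

The group $F=\pi_1(S)$ is free of finite rank $r$. Let
\[
\mathcal{X}=\Hom(F,\SL_2(\CC))\cong\SL_2(\CC)^r.
\]
For $w\in F$, let $\tr_w\in\calo(\mathcal{X})$ be the function $\rho\mapsto\tr\rho(w)$. We need the following description of $\calf$.

\begin{thm}[\cite{FG,MW}]\label{trace}
The field $\calf$ is isomorphic to the field of $\SL_2(\CC)$-invariant rational functions on $\mathcal{X}\times(\CC^2)^{\mathbb{M}}$. If $w\in F$ represents the loop $\gamma$, then this isomorphism sends $x_\gamma$ to $\pm\tr_w$.
\end{thm}

We also recall that a free group of finite rank has a representation in $\SL_2(\CC)$ under which every nontrivial element has trace outside $[-2,2]$, for example a Schottky representation. In particular, such an element is not mapped to a scalar, and $\tr_w$ is nonconstant for $w\neq1$.

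\begin{lem}\label{closure}
Let $w\ne1$. There is a function $f\in\calo(\mathcal{X})$ such that $\CC[f]$ is the integral closure of $\CC[\tr_w]$ in $\calf$, and $\CC(f)$ is the algebraic closure of $\CC(\tr_w)$ in $\calf$ and in $\CC(\mathcal{X})$.
\end{lem}

\begin{proof}
The field $\CC(\mathcal{X})$ is algebraically closed in $\CC(\mathcal{X}\times(\CC^2)^{\mathbb{M}})$. An element of $\CC(\mathcal{X})$ which is algebraic over $\CC(\tr_w)$ is invariant, because $\SL_2(\CC)$ is connected. So the two algebraic closures agree, and they form a finite extension of $\CC(\tr_w)$.

Let $C$ be the integral closure of $\CC[\tr_w]$ in this extension. Since $\mathcal{X}$ is smooth, $C\subset\calo(\mathcal{X})$. The smooth affine curve $\operatorname{Spec}C$ is dominated by the rational variety $\mathcal{X}$, so it has genus zero. The units of $\calo(\mathcal{X})$ are constant, so the curve has only one point at infinity. Hence $C=\CC[f]$.
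\end{proof}

\section{Crossings and coherence}\label{sect 5}

\subsection{Coherent loops}
Let $\tau$ be an arc and let $\gamma$ be a loop, drawn with the minimal number of crossings with $\tau$. Let $p_1,\ldots,p_m$ be the crossing points in their order along $\gamma$. Choose one side of $\tau$, and let $\varepsilon_i=\pm1$ record the direction of the crossing at $p_i$.

Take the base point of $F$ next to $\tau$, on the chosen side. Let $g_i\in F$ be the segment of $\gamma$ from $p_i$ to $p_{i+1}$, joined to the base point along $\tau$ at both ends. Then $g_1\cdots g_m$ represents $\gamma$. Each $g_i$ is nontrivial. Otherwise a lift of the segment to the universal cover would have both ends on the same lift of $\tau$, and two crossings could be removed.

\begin{defn}\label{def loop}
The loop $\gamma$ is \emph{coherent with $\tau$} if $m\ge1$ and there is a homomorphism $\chi\colon F\to\{\pm1\}$ such that
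\[
\chi(g_i)=\varepsilon_i\varepsilon_{i+1}\quad\text{for all } i.
\]
It is \emph{coherent} if it is coherent with some arc.
\end{defn}

For a given arc, this is a system of linear equations over $\mathbb{F}_2$. If all crossings have the same direction, then the trivial character is a solution.

\subsection{Coherent words}
Let $s$ be a new letter, and let $\pi\colon F*\langle s\rangle\to F$ be the projection which sends $s$ to $1$.

\begin{defn}\label{def word}
An element $w$ of a free group $F$ of finite rank is \emph{coherent} if there are homomorphisms $\eta\colon F\to F*\langle s\rangle$ and $\chi\colon F\to\{\pm1\}$ such that $\pi\eta$ is the identity and $\eta(w)$ is conjugate to
\begin{equation}\label{word}
s^{n_1}g_1\,s^{n_2}g_2\cdots s^{n_m}g_m,
\end{equation}
where $m\ge1$, $n_i\ne0$, $g_i\in F\setminus\{1\}$ and $\chi(g_i)=\sgn(n_in_{i+1})$ for all $i$.
\end{defn}

\begin{lem}\label{eta}
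Every arc $\tau$ determines a homomorphism $\eta_\tau\colon F\to F*\langle s\rangle$ such that $\pi\eta_\tau$ is the identity and the following holds. If $w$ represents a loop with $m\geq1$ crossings as above, then $\eta_\tau(w)$ is conjugate to $s^{\varepsilon_1}g_1\cdots s^{\varepsilon_m}g_m$. In particular, a coherent loop is represented by a coherent word.
\end{lem}

\begin{proof}
Attach a circle $s$ to $S$ at the base point. Given a based curve transverse to $\tau$, insert a detour at each crossing. The detour follows $\tau$ to the base point, runs through $s$ or $s^{-1}$ according to the direction of the crossing, and returns.

During a generic homotopy, crossings slide along $\tau$, and they appear or disappear in adjacent pairs of opposite directions. Neither move changes the resulting element of $F*\langle s\rangle$. This defines $\eta_\tau$, and the stated properties follow from the construction.
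\end{proof}

\begin{example}\label{examples}
Let $c$ be an element of a basis of $F$. Let $\eta$ send $c$ to $cs$ and fix the other basis elements.
\begin{enumerate}
\item Every word which contains $c$ but not $c^{-1}$ is coherent, with $\chi$ trivial. This includes all positive words, for a suitable choice of $c$.
\item If $F=\langle a,c\rangle$, then every word $\prod_j c\,a^{p_j}c^{-1}a^{q_j}$ with all $p_j$ and $q_j$ odd is coherent, with $\chi(a)=-1$. The word $c\,a\,c^{-1}a^3c\,a^{-1}c^{-1}a^{-3}$ is a null-homologous example.
\end{enumerate}
\end{example}

\subsection{Two families of representations}\label{families}
Fix $\eta$ and $\chi$, and let $\mathcal{X}_\chi$ be the variety of homomorphisms $\rho\colon F\to\GL_2(\CC)$ with $\det\rho=\chi$. Choose a character $\theta\colon F\to\CC^*$ with $\theta^2=\chi$. Then $\rho\mapsto\theta\rho$ is an isomorphism $\mathcal{X}\to\mathcal{X}_\chi$, which multiplies $\tr_w$ by $\theta(w)$. The variety $\mathcal{X}_\chi$ is a product of cosets of $\SL_2$, so it is irreducible and its real points are Zariski dense.

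\emph{The unipotent family.} Given $\rho\in\mathcal{X}_\chi$, extend it to $F*\langle s\rangle$ by $s\mapsto X(E)$, and let $\rho_E$ be the composition of this extension with $\eta$. This is a polynomial curve in $\mathcal{X}_\chi$ with $\rho_0=\rho$. Suppose that $\rho$ is real and that every $\rho(g_i)$ has nonzero lower left entry. Then the word \eqref{word} is mapped to a band product, which is coherent if $\chi(g_i)=\sgn(n_in_{i+1})$ for all $i$.

\emph{The dihedral family.} Let
\[
Y=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $JYJ=Y^{-1}$, $\tr Y^n=T_{|n|}(E)$ and $\tr Y^nJ=0$. Send $s$ to $Y$, and send $g\in F$ to $I$ if $\chi(g)=1$ and to $J$ if $\chi(g)=-1$. Composing with $\eta$, we obtain a polynomial curve $\sigma_E$ in $\mathcal{X}_\chi$. Any word of the form \eqref{word} is mapped to $Y^n$ or $Y^nJ$, according to whether $\chi(g_1\cdots g_m)$ is $1$ or $-1$, where
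\begin{equation}\label{dihedral}
n=\sum_i n_i\,\chi(g_1\cdots g_{i-1}).
\end{equation}
If the word is coherent, then $\chi(g_1\cdots g_m)=1$ and all terms of this sum have the same sign. Thus
\begin{equation}\label{free}
\tr\sigma_E(w)=T_L(E),\qquad L=|n_1|+\cdots+|n_m|.
\end{equation}

\section{Decompositions of Laurent polynomials}\label{sect 6}

\subsection{The main result}

\begin{thm}\label{words}
Let $w\in F$ be coherent. Suppose that $\tr_w=P(f)$, where $f\in\calo(\mathcal{X})$ and $P\in\CC[t]$ has degree $k\ge2$. Then $w=v^k$ for some $v\in F$, and $f=\alpha\tr_v+\beta$ for some $\alpha\in\CC^*$ and $\beta\in\CC$.
\end{thm}

\begin{proof}
We use the notation of Definition \ref{def word}. Applying $\pi$ shows that $w$ is conjugate to $g_1\cdots g_m$, so we may assume that $w=g_1\cdots g_m$. Then $\chi(w)=1$ and $\theta(w)=\pm1$. Transporting $f$ to $\mathcal{X}_\chi$ and replacing $P$ by $\theta(w)P$, we have
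\[
\tr\rho(w)=P(f(\rho))\quad\text{for all }\rho\in\mathcal{X}_\chi.
\]
The function $f$ is invariant under conjugation, because it takes only finitely many values on each orbit and the orbits are connected.

\emph{Step 1. The polynomial $P$.} By \eqref{free}, we have $P(f(\sigma_E))=T_L(E)$. Thus $k$ divides $L$, and $T_L=T_k\circ T_{L/k}$. By Lemma \ref{unique}, after an affine change of $f$ we may assume that $P=T_k$.

\emph{Step 2. The root of the holonomy.} Let $\mathcal{U}\subset\mathcal{X}_\chi$ be the set of all $\rho$ such that $U_{k-1}(f(\rho))\ne0$ and none of the $\rho(g_i)$ is scalar. This set is nonempty, Zariski open and invariant under conjugation. For $\rho\in\mathcal{U}$, let
\[
R_\rho=\frac{\rho(w)+U_{k-2}(f(\rho))\,I}{U_{k-1}(f(\rho))}.
\]
Conjugating $\rho$ conjugates $R_\rho$ in the same way.

Let $\rho\in\mathcal{U}$ be real. Let $\Lambda\subset\RR^2$ be a line which is not an eigenline of any $\rho(g_i)$; this excludes only finitely many lines. Conjugate $\rho$ by an element of $\SL_2(\RR)$ so that $\Lambda$ becomes the first coordinate axis. Then
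\[
M(E)=X(n_1E)\rho(g_1)\cdots X(n_mE)\rho(g_m)
\]
is a coherent band product, and
\[
\tr M(E)=\tr\rho_E(w)=T_k(f(\rho_E)).
\]
By Theorem \ref{root}, $d=m/k$ is an integer. Let $v=g_1\cdots g_d$. Setting $E=0$ in that theorem, we see that $R_\rho^k=\rho(w)$, that $\tr R_\rho=f(\rho)$, and that $\rho(v)^{-1}R_\rho$ preserves $\Lambda$.

The element $v$ does not depend on $\Lambda$. So for the original $\rho$, the matrix $\rho(v)^{-1}R_\rho$ preserves infinitely many lines. Hence
\[
R_\rho=\lambda(\rho)\,\rho(v)\quad\text{for some }\lambda(\rho)\in\CC^*.
\]

\emph{Step 3. The root of the word.} It follows that $\rho(v^{-k}w)$ is scalar for all real $\rho\in\mathcal{U}$. By Zariski density, it is scalar for all $\rho\in\mathcal{X}_\chi$, hence for all $\rho\in\mathcal{X}$. Therefore $w=v^k$.

Now $R_\rho^k=\rho(w)$ implies that $\lambda(\rho)^k=1$. Thus the function
\[
\prod_{\lambda^k=1}\big(f(\rho)-\lambda\tr\rho(v)\big)
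\]
vanishes on a Zariski dense subset of the irreducible variety $\mathcal{X}_\chi$, and one of its factors vanishes identically. Returning to $\mathcal{X}$ and undoing the affine change, we obtain the statement about $f$.
\end{proof}

\begin{thm}\label{main}
Let $\gamma$ be a coherent loop. Suppose that $x_\gamma=P(f)$, where $f\in\calf$ and $P\in\CC[t]$ has degree $k\ge2$. Then $\gamma$ is the $k$-th iterate of a loop $\delta$, and $f=\alpha x_\delta+\beta$ for some $\alpha\in\CC^*$ and $\beta\in\CC$.
\end{thm}

\begin{proof}
The element $f$ is integral over $\CC[x_\gamma]$, so $f\in\calo(\mathcal{X})$ by Theorem \ref{trace} and Lemma \ref{closure}. Now apply Lemma \ref{eta} and Theorem \ref{words}.
\end{proof}

\begin{cor}\label{irred}
Let $\gamma$ be a primitive coherent loop. Then $\CC(x_\gamma)$ is algebraically closed in $\calf$. In every cluster, the Laurent polynomial $x_\gamma-t$ is irreducible over $\CC$ for all but finitely many $t\in\CC$.
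\end{cor}

\begin{proof}
Let $f$ be as in Lemma \ref{closure}. Then $x_\gamma$ is a polynomial in $f$, and this polynomial has degree one by Theorem \ref{main}. This proves the first statement. Since we are in characteristic zero, it follows that the generic fibre of $x_\gamma$ on a cluster torus is geometrically integral. Hence all but finitely many fibres are integral.
\end{proof}

\subsection{Algebraic dependence}

\begin{thm}\label{dependence}
Let $\gamma$ be a primitive coherent loop, and let $\gamma'$ be any loop. Then $x_\gamma$ and $x_{\gamma'}$ are algebraically dependent over $\CC$ if and only if $\gamma'$ is an iterate of a loop $\delta$ with $x_\delta=x_\gamma$.
\end{thm}

\begin{proof}
If $\gamma'$ is the $j$-th iterate of such a loop, then $x_{\gamma'}=T_j(x_\gamma)$.

Conversely, suppose that $x_\gamma$ and $x_{\gamma'}$ are dependent, and let $w,w'\in F$ represent $\gamma,\gamma'$. By Corollary \ref{irred}, $\tr_{w'}$ is a rational function of $\tr_w$. The function $\tr_w$ takes every complex value, because the units of $\calo(\mathcal{X})$ are constant. Since $\tr_{w'}$ is regular and nonconstant, we get
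\[
\tr_{w'}=Q(\tr_w)
\]
for a polynomial $Q$ of degree $j\ge1$.

Let $\gamma$ be coherent with $\tau$, with character $\chi$. Let $m$ and $m'$ be the numbers of crossings of $\gamma$ and $\gamma'$ with $\tau$. We use the two families of section \ref{families} for $\eta=\eta_\tau$. On $\mathcal{X}_\chi$ we have
\begin{equation}\label{dep}
\tr\rho(w')=\theta(w')\,Q\big(\theta(w)\tr\rho(w)\big).
\end{equation}
Evaluate \eqref{dep} on the unipotent family of a generic real $\rho$. By Lemma \ref{degree}, the two sides have degrees $m'$ and $jm$ in $E$. Thus $m'=jm$.

Next evaluate \eqref{dep} on the dihedral family. By \eqref{free}, the right hand side has degree $jm=m'$, so $\tr\sigma_E(w')$ has degree $m'$. Hence $\chi(w')=1$, and the sum \eqref{dihedral} for $w'$ has absolute value $m'$. This sum has $m'$ terms, each equal to $\pm1$, so all of them are equal. This means that $\gamma'$ is coherent with $\tau$.

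Equation \eqref{dep} on the dihedral family now reads
\[
T_{jm}(E)=\theta(w')\,Q\big(\theta(w)T_m(E)\big),
\]
with $\theta(w),\theta(w')\in\{\pm1\}$. Therefore $Q(t)=\pm T_j(t)$. At the trivial representation we have $Q(2)=2$, and so $Q=T_j$.

If $j=1$, then $\tr_{w'}=\tr_w$, and we put $v=w'$. If $j\ge2$, then Theorem \ref{words} gives $w'=v^j$ and $\tr_w=\alpha\tr_v+\beta$. Thus $T_j(\alpha t+\beta)=T_j(t)$. Comparing the three highest coefficients gives $\beta=0$ and $\alpha^2=1$, and the trivial representation gives $\alpha=1$.

In both cases $w'=v^j$ and $\tr_v=\tr_w$. Let $\delta$ be the loop represented by $v$. Then $x_\delta=\pm x_\gamma$, and the sign is positive because both Laurent polynomials have positive coefficients.
\end{proof}

\subsection{Word maps}
A word $w$ in a free group of rank $r$ defines a map $\SL_2^r\to\SL_2$, which we also denote by $w$.

\begin{cor}\label{uniform}
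Let $w$ be a coherent word, for example a positive word, which is not a proper power. Then the generic fibre of $w\colon\SL_2^r\to\SL_2$ is geometrically irreducible in characteristic zero.

Consequently, there is a number $p_0$ with the following property. As $q$ tends to infinity through powers of primes $p\ge p_0$, the distribution of $w$ on $\SL_2(\mathbb{F}_q)$ converges in total variation to the uniform distribution.
\end{cor}

\begin{proof}
By Lemma \ref{closure} and Theorem \ref{words}, the field $\CC(\tr_w)$ is algebraically closed in $\CC(\mathcal{X})$. So the hypersurface $Z_t=\{\tr_w=t\}$ is irreducible for all but finitely many $t$.

Let $g\in\SL_2(\CC)$ have trace $t\ne\pm2$, and let $T$ be its centralizer. Then
\[
Z_t\cong\SL_2\times^{T}w^{-1}(g).
\]
Since $T$ is connected, it preserves each irreducible component of $w^{-1}(g)$, and these components correspond to those of $Z_t$. This proves the first statement.

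It follows that there are an integer $b$ and a dense open subscheme $V$ of $\SL_2$ over $\mathbb{Z}[1/b]$ over which all fibres of $w$ are geometrically irreducible of dimension $3r-3$. Enlarging $b$, we may assume that $V$ is nonempty in every characteristic not dividing $b$. By the Lang--Weil estimates \cite{LW}, each fibre over $V(\mathbb{F}_q)$ has $q^{3r-3}(1+O(q^{-1/2}))$ points. The complement of $V(\mathbb{F}_q)$ in $\SL_2(\mathbb{F}_q)$ has $O(q^2)$ elements, and the second statement follows.
\end{proof}

\begin{remark}\label{limit}
By \eqref{free}, a coherent word has nontrivial image in an infinite dihedral group. So it does not lie in the second derived subgroup of $F$, and our results say nothing about the loops in that subgroup. For a band product which is not coherent, the quadratic form \eqref{form} below has terms of both signs. We then cannot exclude that $M(E_0)$ is a nontrivial Jordan block.
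\end{remark}

\section{Proof of Proposition \ref{double}}\label{sect 7}

By Lemma \ref{signs}, we may assume that $M$ is a positive band product. Write $X_i=X(n_iE)$.

\subsection{The roots are real}
Let $\mathbb{H}$ be the open upper half plane, and let $\overline{\mathbb{H}}$ be its closure in the Riemann sphere. Suppose that $\operatorname{Im}E>0$. As a M\"obius transformation, $X_i$ fixes $\infty$ and maps $\mathbb{H}\cup\RR$ into $\mathbb{H}$. Each $A_i$ preserves $\mathbb{H}$ and $\overline{\mathbb{H}}$, and it sends $\infty$ to a real number.

Since $m\ge2$, the product $X_2A_2\cdots X_mA_m$ maps $\overline{\mathbb{H}}$ into $\mathbb{H}\cup\{\infty\}$, and $X_1A_1$ maps this set into $\mathbb{H}$. Thus $M(E)$ maps the closed disc $\overline{\mathbb{H}}$ into its interior. By the Schwarz lemma, it has a fixed point whose multiplier has absolute value less than $1$. So its eigenvalues do not lie on the unit circle, and $\Delta(E)\notin[-2,2]$.

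The same holds for $\operatorname{Im}E<0$, because $\Delta$ has real coefficients. Hence all roots of $\Delta^2-4$ are real.

\subsection{The multiple roots}
Let $E$ be real. Let $P_i=X_1A_1\cdots X_{i-1}A_{i-1}$, and let $v_i$ be the first column of $P_i$. Then
\[
Z:=M'M^{-1}=\sum_i n_iP_iNP_i^{-1},
\]
and $P_iNP_i^{-1}y=\det(v_i,y)\,v_i$ for all $y\in\RR^2$. Therefore
\begin{equation}\label{form}
\det(Zy,y)=\sum_i n_i\det(v_i,y)^2.
\end{equation}
The vector $v_1$ is the first standard basis vector, and the second coordinate of $v_2$ is $(A_1)_{21}\ne0$. So $v_1$ and $v_2$ are linearly independent, and the form \eqref{form} is positive definite. In particular, $Z$ has no real eigenvector. Since $\tr Z=0$, it follows that $\det Z>0$.

Now let $E_0$ be a multiple root of $\Delta^2-4$. Then $E_0$ is real, $\Delta(E_0)=2\varepsilon$ with $\varepsilon=\pm1$, and $\Delta'(E_0)=0$. Write $M(E_0)=\varepsilon(I+K)$, where $K$ is real and nilpotent.

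Suppose that $K\neq0$. Then $Ky=c\det(u,y)\,u$ for some real number $c\ne0$ and some nonzero real vector $u$. This gives
\[
\Delta'(E_0)=\tr(ZM)=\varepsilon\tr(ZK)=\varepsilon c\det(u,Zu)\ne0,
\]
a contradiction. Hence $M(E_0)=\varepsilon I$.

Finally, $M''=(Z'+Z^2)M$ and $\tr Z'=0$, so
\[
\Delta''(E_0)=\varepsilon\tr Z^2=-2\varepsilon\det Z\ne0.
\]
Thus the multiplicity of $E_0$ is exactly $2$, and the proposition is proved. \qed

\begin{thebibliography}{KLSS}

\bibitem[BK]{BK} T. Bandman and B. Kunyavski\u{\i}, Criteria for equidistribution of solutions of word equations on $\SL(2)$, \emph{J. Algebra} 382 (2013), 282--302.

\bibitem[Bo]{Bo} G. Borg, Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe, \emph{Acta Math.} 78 (1946), 1--96.

\bibitem[CS]{CS} I. Canakci and R. Schiffler, Snake graph calculus and cluster algebras from surfaces, \emph{J. Algebra} 382 (2013), 240--281.

\bibitem[CS2]{CS2} I. Canakci and R. Schiffler, Cluster algebras and continued fractions, \emph{Compos. Math.} 154 (2018), 565--593.

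\bibitem[En]{En} H. T. Engstrom, Polynomial substitutions, \emph{Amer. J. Math.} 63 (1941), 249--255.

\bibitem[FG]{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 103 (2006), 1--211.

\bibitem[Hoc]{Hoc} H. Hochstadt, An inverse spectral theorem for a Hill's matrix, \emph{Linear Algebra Appl.} 57 (1984), 21--30.

\bibitem[Ho]{Ho} R. Horowitz, Characters of free groups represented in the two-dimensional special linear group, \emph{Comm. Pure Appl. Math.} 25 (1972), 635--649.

\bibitem[KLSS]{KLSS} I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain, Translation equivalence in free groups, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1527--1546.

\bibitem[LW]{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem[LST]{LST} M. Larsen, A. Shalev and P. H. Tiep, The probabilistic Waring problem for finite simple groups, \emph{Ann. of Math.} 190 (2019), 561--608.

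\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler and L. Williams, Bases for cluster algebras from surfaces, \emph{Compos. Math.} 149 (2013), 217--263.

\bibitem[MW]{MW} G. Musiker and L. Williams, Matrix formulae and skein relations for cluster algebras from surfaces, \emph{Int. Math. Res. Not.} (2013), 2891--2944.

\bibitem[Na]{Na} H. Nagao, On $\GL(2,K[x])$, \emph{J. Inst. Polytech. Osaka City Univ. Ser. A} 10 (1959), 117--121.

\bibitem[Se]{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
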